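\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\textnormal{FO}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Jeq}{\mathrel{\mathcal J}}
\newcommand{\Jleq}{\leqslant_{\mathcal J}}
\newcommand{\Jl}{<_{\mathcal J}}
\newcommand{\val}[2]{\langle #1\rangle_{#2}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{First-order separation at linear quantifier depth\\
over countable ordinals and all linear orderings}
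\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If two regular languages of countable ordinal words are separated by a first-order sentence, then they are separated by one whose quantifier depth is linear in the total size of their ordinal monoids. This bound is optimal. It sharpens the decidability theorem of Colcombet, van Gool and Morvan, and it improves the exponential bound of Place and Zeitoun for finite words. The proof rests on a stratification of power monoids into linearly many layers, each of which costs a constant number of quantifiers. The same bound holds for words over arbitrary linear orderings, for the covering problem, and for first-order logic with Dedekind cuts.

\medskip\noindent\emph{Keywords:} separation, quantifier depth, pointlike sets, ordinals, linear orderings, first-order logic.
\end{abstract}

\section{Introduction}

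We determine, up to a constant factor, the quantifier depth that first-order logic (\FO) needs in order to separate regular languages of countable ordinal words:

\begin{theorem}\label{thm:main}
There are a constant $c$ and an algorithm with the following behaviour. On input languages $K,L$ of countable ordinal words, recognised by ordinal monoids with $n_K$ and $n_L$ elements, it either
\begin{itemize}
\item answers `yes' and returns an \FO-sentence of quantifier depth at most $c\,(n_K+n_L)$ that separates $K$ from $L$, i.e., holds on all of $K$ and fails on all of $L$, or
\item answers `no' and returns a witness function, which computes from any \FO-sentence $\varphi$ a pair in $K\times L$ on which $\varphi$ takes the same truth value.
\end{itemize}
The bound is optimal: for every $n\ge3$, some ordinal monoid with $n$ elements recognises two \FO-separable languages all of whose separators have depth at least $n-2$.
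\end{theorem}

Without the bound on the depth, this is the main theorem of Colcombet, van Gool and Morvan~\cite{CGM}. Their separator is built by recursion on the size of a subset of the power monoid, and they give no estimate of its depth. The best published estimate that we know of concerns finite words: Place and Zeitoun obtain depth $|\Sigma|\,2^{n^2}$ for two languages over $\Sigma$ recognised by one semigroup of size $n$~\cite{PZ16}. Our constant $c$ does not depend on the alphabet.

Neither countability nor well-foundedness is needed for the upper bound. We prove it for the \emph{recognisers} of Definition~\ref{def:rec}, which cover finite monoids, ordinal monoids, the $\circledast$-monoids of~\cite{CCP} for countable words, and monadic second-order types of arbitrary chains.

\begin{theorem}\label{thm:all}
Let $K,L$ be languages of words over arbitrary linear orderings, with recognisers of sizes $n_K$ and $n_L$. If $K$ and $L$ are \FO-separable, then they have a separator of quantifier depth at most $c\,(n_K+n_L)$.
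\end{theorem}

As in earlier work, the objects to approximate are sets of monoid elements. The power monoid of a monoid of size $n$ has $2^n$ elements, so an induction on its size or its $\cJ$-classes is too long. We avoid this in two steps. First, we divide any submonoid of the power monoid into $O(n)$ strata, using the freedom to replace a set by a larger one (Proposition~\ref{prop:strata}). Second, we show that passing from one stratum to the next adds only a constant to the quantifier depth, whatever the underlying ordering (Proposition~\ref{prop:step}).

\paragraph{Related work.}
Henckell computed the aperiodic pointlike sets of a finite semigroup~\cite{Hen}, and Almeida related pointlike sets to separation~\cite{Alm}. Place and Zeitoun gave a logical proof that extends to $\omega$-words~\cite{PZ16}, and \cite{CGM} reached all countable ordinals. Enlarging a set in order to move down the $\cJ$-order is an idea of Henckell, and induction along that order goes back to Sch\"utzenberger~\cite{Sch}. Jecker proved that chains of regular $\cJ$-classes of Boolean matrices have quadratic length, and derived Ramsey bounds from this~\cite{Jec}. Proposition~\ref{prop:strata} is a statement of a similar kind, with a different proof.

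Beyond ordinals, \FO-definability was characterised by B\`es and Carton for countable scattered words~\cite{BC}, and by Colcombet and Sreejith for countable words~\cite{CS}. Lemma~\ref{lem:normal} gathers their identities for gaps and shuffles into one statement. Section~\ref{sec:rough} follows the condensation method of L\"auchli and Leonard~\cite{LL} and Shelah~\cite{She}, which is also used in~\cite{CCP,CS}. Lemma~\ref{lem:def} uses the first-order description of Ramsey factorisations found in Thomas~\cite{Tho}.

\paragraph{Structure of the document.}
Section~\ref{sec:prelim} fixes the algebraic and logical notions. Section~\ref{sec:algo} states the key result, Theorem~\ref{thm:key}, and gives the algorithm. Section~\ref{sec:yes} treats the answer `yes' and the lower bound. Section~\ref{sec:no} treats the answer `no' and proves Theorem~\ref{thm:key}. Section~\ref{sec:related} deals with covering, pointlike sets and cuts, and Section~\ref{sec:conclusion} lists open questions. Five auxiliary proofs are in the appendices.

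\section{Preliminaries}\label{sec:prelim}

\subsection{Words}

A \emph{word} is a map from a linear ordering, of any cardinality, to a finite alphabet $\Sigma$, taken up to isomorphism. It is a \emph{countable ordinal word} if its domain is a countable ordinal. A \emph{factor} is the restriction of a word to a convex set of positions. A \emph{closed interval} is a factor $[x,y]$ for positions $x\le y$, and an \emph{open interval} is a factor $]x,y[$. We write $\varepsilon$ for the empty word, $\prod_{i\in I}w_i$ for concatenation along a linear ordering $I$, and $w^\omega$, $w^{\omega^*}$ for the concatenation of copies of $w$ along $\omega$ and along its reverse.

A \emph{cut} of $I$ is a partition $(I_1,I_2)$ with $I_1<I_2$. It is \emph{proper} if both sides are nonempty. A \emph{gap} is a proper cut in which $I_1$ has no greatest element and $I_2$ no least one.

\subsection{Monoids and recognisers}

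In a monoid, $x\Jleq y$ means that $y$ is a factor of $x$, and $\cJ$ is the associated equivalence. We use three standard facts about a finite monoid $T$~\cite[Chapter~V]{Pin}.
\begin{itemize}
\item If a product of two elements of a $\cJ$-class stays in that class, then the class is \emph{regular}, i.e., it contains an idempotent.
\item If $e\Jeq f$ are idempotents, then $f=xy$ and $e=yx$ for some $x,y$.
\item If $T$ is aperiodic and $e$ is idempotent, then $e$ is the only element of $eTe$ in the $\cJ$-class of $e$.
\end{itemize}
The subsets of a monoid $M$ form its \emph{power monoid}, with $XY=\{xy\mid x\in X,\ y\in Y\}$.

An \emph{ordinal monoid} is a set with an associative product for all sequences of countable ordinal length. It recognises the inverse images of its subsets under morphisms from countable ordinal words; see~\cite{CGM}. To treat all orderings and several languages at once, we use a set-valued notion.

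\begin{definition}\label{def:rec}
A \emph{recogniser} of size $n$ is a map $\rho$ from words to subsets of a monoid $M$ with $n$ elements, such that:
\begin{itemize}
\item[(R1)] $\rho(\varepsilon)=\{1\}$ and $\rho(uv)=\rho(u)\rho(v)$;
\item[(R2)] for every $x\in\rho(\prod_{i\in I}v_i)$ there are elements $x_i\in\rho(v_i)$ such that $x\in\rho(\prod_{i\in I}w_i)$ whenever $x_i\in\rho(w_i)$ for all $i$.
\end{itemize}
It \emph{recognises} the languages $\{w\mid\rho(w)\cap F\neq\varnothing\}$, for $F\subseteq M$.
\end{definition}

For instance, the map sending a word to the singleton of its monadic second-order type of a given rank is a recogniser, by the composition theorem~\cite{She}.

\begin{lemma}[Proof in Appendix~\ref{app:prelim}]\label{lem:rec}
A language recognised by an ordinal monoid with $n$ elements has a recogniser of size $n+1$. The same holds for monoids and finite words, and for $\circledast$-monoids and countable words. Languages with recognisers of sizes $n_1,\dots,n_m$ have a common recogniser of size $2+n_1+\dots+n_m$.
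\end{lemma}

\subsection{First-order logic}

Formulae use the order $<$ and one unary predicate for each letter. We write $u\equiv_kv$ if $u$ and $v$ satisfy the same sentences of quantifier depth at most $k$. The class $\tp_k(u)$ of $u$ is its \emph{$k$-type}. The set $T_k$ of $k$-types is finite, and each $k$-type is defined by a sentence of depth $k$. The following facts are classical consequences of Ehrenfeucht--Fra\"iss\'e games~\cite{Ros}.
\begin{itemize}
\item[(F1)] Two words have the same $(k+1)$-type if and only if they realise the same \emph{triples} $(\tp_k(w_{<x}),w(x),\tp_k(w_{>x}))$, where $x$ ranges over the positions of the word $w$.
\item[(F2)] The $k$-type of $\prod_{i\in I}w_i$ depends only on the first-order theory of $I$ labelled by the types $\tp_k(w_i)$. Hence types can be multiplied along any linear ordering, associatively. The monoid $T_k$ is aperiodic.
\item[(F3)] Let $\Gamma$ be a nonempty finite set of labels. All nonempty dense orderings without endpoints, labelled by $\Gamma$ so that each label is dense, are elementarily equivalent. So if each label is given a type, the product $\sigma$ along such an ordering does not depend on the ordering. We call $\sigma$ the \emph{shuffle} of these types. It satisfies $\sigma=\sigma\sigma=\sigma^\omega=\sigma^{\omega^*}$.
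\end{itemize}

Relativising a sentence of depth $r$ to a set defined at depth $r$ costs depth $2r$ in general. Such a doubling would ruin a linear bound. For convex sets it can be avoided.

\begin{lemma}[Proof in Appendix~\ref{app:prelim}]\label{lem:def}
Let $\gamma(y,\bar x)$ be a formula of depth at most $r$, and let $\theta\in T_r$. The property ``$\gamma(\cdot,\bar x)$ defines a factor of $r$-type $\theta$'' is expressed by a formula of depth $r+O(1)$, where $O(1)$ is an absolute constant.
\end{lemma}

\section{The algorithm}\label{sec:algo}

\subsection{The key result}

Given a recogniser $\rho$, a word $w$ and a $q$-type $\tau$, define
\[
\val wk=\bigcup_{v\equiv_kw}\rho(v)
\qquad\text{and}\qquad
H_q(\tau)=\bigcup_{\tp_q(v)=\tau}\rho(v).
\]
The next theorem says that values which cannot be told apart at linear depth cannot be told apart at any depth.

\begin{theorem}\label{thm:key}
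There is an absolute constant $c_0$ with the following property. For every recogniser of size $n$, every word $w$ and every $q$, there is $\tau\in T_q$ such that $\val w{c_0n}\subseteq H_q(\tau)$.
\end{theorem}

\subsection{The algorithm}

Let $K,L$ be as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:rec} they have a common recogniser of size $n=n_K+n_L+4$.
\begin{enumerate}
\item Set $k=c_0n$, and list sentences of depth $k$ that define the $k$-types.
\item Determine which $k$-types meet $K$ and which meet $L$.
\item If some $k$-type meets both, answer `no'. Otherwise answer `yes'.
\end{enumerate}
Step 2 is effective, since $K$ and $L$ are effectively definable in monadic second-order logic, which is decidable over countable ordinals~\cite{Buc}. As $n\le3(n_K+n_L)$, we take $c=3c_0$.

\section{When the algorithm says `yes'}\label{sec:yes}

In this case the disjunction of the $k$-types that meet $K$ is a separator of depth $k\le c\,(n_K+n_L)$. We show that no sublinear depth would do.

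\begin{proposition}\label{prop:lower}
For every $m\ge1$, an ordinal monoid with $m+2$ elements recognises $K=\{a^\alpha\mid\omega^m\le\alpha<\omega_1\}$ and $L=\{a^\alpha\mid\alpha<\omega^m\}$. These languages are \FO-separable, and every separator has depth at least $m$.
\end{proposition}

\begin{proof}
For $\alpha\neq0$, let $h(a^\alpha)$ be the largest $d\le m$ with $\omega^d\le\alpha$. Give $\varepsilon$ a separate value. A product of two nonempty words has the larger of their two values. An $\omega$-product of nonempty words of values $d_i$ has value $\min(m,\max(\max_id_i,\,1+\limsup_id_i))$. By transfinite induction, the value of any product of countable ordinal length depends only on the values of its factors. So $h$ is a morphism onto an ordinal monoid with $m+2$ elements. This monoid is aperiodic, so $K$ is \FO-definable among countable ordinal words by Bedon's theorem~\cite{Bed}.

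For the lower bound we recall why $\omega^j\alpha\equiv_j\omega^j\beta$ for all ordinals $\alpha,\beta\ge1$ (see~\cite{Ros}). Assume this for $j$, and take a position in $\omega^{j+1}\alpha$. The part to its right is a nonzero multiple of $\omega^j$, so it is $\equiv_j\omega^j$. The part to its left is $\omega^j\gamma+\delta$ with $\delta<\omega^j$, so it is $\equiv_j$ to $\delta$ or to $\omega^j+\delta$. All these triples occur for every $\alpha\ge1$, and (F1) gives the claim for $j+1$. In particular $a^{\omega^m}\in K$ and $a^{\omega^{m-1}}\in L$ have the same $(m-1)$-type.
\end{proof}

\section{When the algorithm says `no'}\label{sec:no}

We first explain why Theorem~\ref{thm:key} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:all}.

\begin{corollary}\label{cor:no}
Let $K,L$ have a common recogniser of size $n$. If some $c_0n$-type meets both $K$ and $L$, then they are not \FO-separable.
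\end{corollary}

\begin{proof}
Let $F_K,F_L$ be the accepting sets, and let $w$ have that type. Then $\val w{c_0n}$ meets $F_K$ and $F_L$. For every $q$, Theorem~\ref{thm:key} gives a $q$-type $\tau$ such that $H_q(\tau)$ meets both sets. So $\tau$ contains a word of $K$ and a word of $L$, and no sentence of depth $q$ is a separator.
\end{proof}

Theorem~\ref{thm:all} follows by Lemma~\ref{lem:rec}, with the separator of Section~\ref{sec:yes}. When our algorithm answers `no', the languages are inseparable, so the algorithm of~\cite{CGM} supplies a witness function. Together with Proposition~\ref{prop:lower}, this gives Theorem~\ref{thm:main}.

The remainder of the section proves Theorem~\ref{thm:key}. Section~\ref{sec:strata} is purely algebraic. Section~\ref{sec:blocks} sets up an induction, whose step is carried out in Sections~\ref{sec:smooth} and~\ref{sec:rough}.

\subsection{Strata in a power monoid}\label{sec:strata}

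Let $M$ be a monoid with $n$ elements and $\cP$ a submonoid of its power monoid. The $\cJ$-order on sets is always that of $\cP$.

Call $X\in\cP$ \emph{closed} if, for all $C\in\cP$, the inclusion $X\subseteq XCX$ implies $X=XCX$. For $Z\in\cP$, let $Z^\sharp$ be a maximal superset of $Z$ in $Z\cP$. By maximality, $Z^\sharp$ is closed.

\begin{definition}\label{def:strata}
The \emph{stratum} $D_0$ consists of all closed sets. The stratum $D_{d+1}$ consists of the closed sets $Z$ that can be written $Z=U_1XU_2YU_3$, with $U_1,U_2,U_3\in\cP$ and $X,Y\in D_d$, in such a way that $X,Y,Z$ are not all $\cJ$-equivalent.
\end{definition}

\begin{proposition}\label{prop:strata}
The stratum $D_{40n}$ is empty.
\end{proposition}

Suppose that it is not. Every element of $D_{d+1}$ is strictly $\cJ$-below some element of $D_d$. Unfolding the definition two levels at a time, we obtain a complete binary tree of height $20n$ labelled by closed sets. In this tree, a node labelled $Z$ with children labelled $X,Y$ satisfies
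\[
Z=U_1XU_2YU_3\ \text{ for some }U_1,U_2,U_3\in\cP,\qquad Z\Jl X,\qquad Z\Jl Y.
\]
Expand the label of the root down to the leaves, as a product $X_1\cdots X_m$ of elements of $\cP$. Call $0,\dots,m$ \emph{points}, and put $X_{ij}=X_{i+1}\cdots X_j$. Each node is then an interval $[a,b]$ of points, with label $X_{ab}$.

We shall walk down the tree while tracking elements of $M$. A \emph{right token} on a node $[a,b]$ is a map $p\colon[a,b]\to M$ with $p(s)\in p(s-1)X_s$ for $a<s\le b$. A \emph{left token} satisfies $p(s-1)\in X_s\,p(s)$ instead. Given a finite family of tokens on the node, the \emph{colour} of a point $s$ is the tuple of their values at $s$. We also put
\[
\sR(s)=\bigcup_{p\text{ right token}}Mp(s),\qquad
\sL(s)=\bigcup_{p\text{ left token}}p(s)M.
\]
Our two measures of progress are the number $V$ of colours that occur in the node, and
\[
G=\min_s|\sR(s)|+\min_s|\sL(s)|\le2n.
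\]
When the tokens are restricted to a descendant, $V$ does not increase and $G$ does not decrease.

A \emph{thread} on $[a,b]$ is a choice of $x_s\in X_s$ for $a<s\le b$. We write $x_{ij}=x_{i+1}\cdots x_j$. The thread is \emph{free} if $x_{ij}\notin\sL(i)\cup\sR(j)$ whenever $a\le i\le j\le b$.

\begin{lemma}\label{lem:dichotomy}
For a node of height at least $3$ with a family of tokens, either
\begin{itemize}
\item some grandchild has at most $V/2$ colours, or
\item some descendant three levels below has a free thread.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that both items fail. Let $\nu_1,\dots,\nu_4$ be the grandchildren, from left to right. Some points $i\in\nu_1$ and $j\in\nu_4$ have the same colour. Let $[a,b]$ be a child of $\nu_2$, with label $X$.

For $s\in[a,b]$, put $\Lambda_s=X_{sj}X_{ij}X_{is}$. Since $i$ and $j$ have the same colour, $p(s)\in p(s)\Lambda_s$ for each right token, and $p(s)\in\Lambda_sp(s)$ for each left token. Hence $y\in y\Lambda_s$ for all $y\in\sR(s)$, and $y\in\Lambda_sy$ for all $y\in\sL(s)$.

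Any $x\in X$ is the product $x_{ab}$ of a thread, and this thread is not free. The sets $\sR(s)$ are closed under multiplication on the left, and the sets $\sL(s)$ under multiplication on the right. So there is a point $s$ with $x_{as}\in\sR(s)$ or $x_{sb}\in\sL(s)$. In both cases
\[
x\in X_{as}\Lambda_sX_{sb}=XCX,\qquad\text{where }C=X_{bj}X_{ij}X_{ia}.
\]
The set $C$ does not depend on $x$, so $X\subseteq XCX$. As $X$ is closed, $X=XCX\Jleq X_{ij}$. But $[i,j]$ contains $\nu_2$, whose label is strictly $\cJ$-below $X$. This is a contradiction.
\end{proof}

A free thread provides a new token, which may however create many colours. The next lemma chooses between left and right tokens so that the growth of $G$ pays for these colours.

\begin{lemma}\label{lem:token}
Let a node of height at least $n+1$ have a free thread. Then there are $g\ge1$, a descendant at most $g+1$ levels below, and a new token on that descendant, such that passing to the descendant and adding the token multiplies $V$ by at most $g$ and increases $G$ by at least $g$.
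\end{lemma}

\begin{proof}
Let the node be $[a,b]$. Define $\nu_{2h}$ by going to the left child, then $h$ times to the right, then once to the left. Define $\nu_{2h+1}$ symmetrically. Thus $\nu_t$ is $\lfloor t/2\rfloor+2$ levels below, and these nodes are ordered as
\[
\nu_0,\ \nu_2,\ \nu_4,\ \dots,\ \nu_5,\ \nu_3,\ \nu_1.
\]
Let $s_t$ be the right end of $\nu_t$ if $t$ is even, and its left end if $t$ is odd. Put $s_{-1}=b$. On $\nu_t$ consider
\[
\text{the left token }p_t(s)=x_{s,s_{t-1}}\ \ (t\text{ even}),\qquad
\text{the right token }p_t(s)=x_{s_{t-1},s}\ \ (t\text{ odd}).
\]
Let $g_t$ be the number of values of $p_t$, and put $g_{-1}=1$. Adding $p_t$ multiplies $V$ by at most $g_t$.

We claim that it increases $G$ by at least $g_{t-1}$. Let $t$ be odd and $s\in\nu_t$. The elements $x_{is}$ with $i\in\nu_{t-1}$ belong to $Mp_t(s)$. They lie outside $\sR(s)$, because the thread is free. Since $s\le s_{t-2}$, multiplying them on the right by $x_{s,s_{t-2}}$ gives all the values of $p_{t-1}$. So there are at least $g_{t-1}$ of them, and $|\sR(s)|$ grows by at least $g_{t-1}$ at every $s\in\nu_t$. Even $t\ge2$ is symmetric. For $t=0$, the element $p_0(s)$ itself is outside $\sL(s)$.

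Since all $g_t$ are at most $n$, there is a least $t\le n-1$ with $g_t\le g_{t-1}$. Put $g=g_{t-1}$. Then $1=g_{-1}<\dots<g_{t-1}$ gives $t+1\le g$, so $\nu_t$ and $p_t$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
Start at the root with no token, so that $V=1$ and $G=0$. As long as the current node has height at least $n+4$, apply Lemma~\ref{lem:dichotomy}. In the first case, go down two levels and halve $V$. In the second case, apply Lemma~\ref{lem:token}, going down at most $g+4\le5g$ levels in all.

The numbers $g$ have sum at most $2n$, because $G\le2n$. Since $V\ge1$, the first case occurs at most $\sum\log_2g\le2n$ times. So the walk stops after descending at most $10n+4n$ levels. It then stands at height at least $6n\ge n+4$, where it should have continued.
\end{proof}

\subsection{Bounds and blocks}\label{sec:blocks}

Fix a recogniser $\rho$ of size $n$ and a depth $q$. Write $T=T_q$ and $H=H_q$. By (R2) and (F2),
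\begin{equation}\label{eq:subst}
\text{if $\rho(v_i)\subseteq H(\tau_i)$ for all $i\in I$, then }\ \rho\Big(\prod_{i\in I}v_i\Big)\subseteq H\Big(\prod_{i\in I}\tau_i\Big).
\end{equation}
By (R1), the pairs $(\tau,Y)$ with $\tau\in T$ and $Y\subseteq H(\tau)$ form a monoid $\cS$. Let $\cP$ be its projection on the second coordinate, and let $D_d$ be the strata of $\cP$.

A pair $(\tau,Y)\in\cS$ is an \emph{$r$-bound} of a word $w$ if $\val wr\subseteq Y$. We call $\tau$ the \emph{type} of the bound. An $r$-bound is also an $r'$-bound for $r'\ge r$. Our goal is to give every word an $O(n)$-bound.

\begin{lemma}\label{lem:lift}
One can choose $\lambda(Y)\in T$ for each $Y\in\cP$, with $(\lambda(Y),Y)\in\cS$, such that:
\begin{itemize}
\item if $Y\Jeq Y'$, then $\lambda(Y)\Jeq\lambda(Y')$;
\item if $(\tau,Z)\Jleq(\lambda(Y),Y)$ in $\cS$ and $Z\Jeq Y$, then $\tau\Jeq\lambda(Y)$.
\end{itemize}
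\end{lemma}

\begin{proof}
For each $\cJ$-class of $\cP$, pick a $\cJ$-minimal element among the pairs of $\cS$ that project into this class. For $Y$ in the class, some multiple of that pair projects to $Y$; let it be $(\lambda(Y),Y)$. By minimality, all these multiples are $\cJ$-equivalent in $\cS$, and so is any $(\tau,Z)$ as in the second item. Now project to $T$.
\end{proof}

A \emph{$(d,k)$-block} of a word is a closed interval $B$ such that $\val Bk\subseteq Y$ for some $Y\in D_d$. Consider the statement
\[
P(d,k):\qquad\text{every word without a $(d,k)$-block has a $k$-bound.}
\]

\begin{proposition}\label{prop:step}
There is an absolute constant $c_1$ such that $P(d,k)$ implies $P(d+1,k+c_1)$ for all $d\ge0$ and $k\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Each letter $a$ is a $(0,2)$-block, since $\val a2=\rho(a)\subseteq\rho(a)^\sharp$. The empty word has the $2$-bound $(1,\{1\})$. Hence $P(0,2)$ holds, and therefore so does $P(40n,2+40c_1n)$. By Proposition~\ref{prop:strata} there is no block at this level, so every word has a $(2+40c_1n)$-bound. Take $c_0=2+40c_1$.
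\end{proof}

We now assume $P(d,k)$ and prove Proposition~\ref{prop:step}. From here on, \emph{block} means $(d,k)$-block, and a word without blocks is \emph{thin}. For each block $B$ we fix $Y_B\in D_d$ containing $\val Bk$, and we put $\tau_B=\lambda(Y_B)$. For each thin word $s$ we fix a $k$-bound $(\tau_s,Y_s)$, with $\tau_\varepsilon=1$. These choices are made to depend only on $k$-types. For each regular $\cJ$-class $J$ of $T$ we fix an idempotent $e_J\in J$.

\paragraph{Convention.}
\emph{Definable} means definable at depth $k+O(1)$ with $O(1)$ positions as parameters, and \emph{bound} means $(k+O(1))$-bound. Every $O(1)$ is an absolute constant, independent of $\Sigma,\rho,q,d,k$. Indeed, the proof is a fixed finite sequence of constructions, each adding a constant to the depth of the earlier ones. The constant $c_1$ is chosen last, larger than all the others.

For example, being a block and being thin are definable. We shall often use the following rule.

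\begin{lemma}[Product rule]\label{lem:product}
Let $w=w_1\cdots w_m$ with $m=O(1)$. If each $w_i$ is definable in $w$ and has a bound, then the product of these bounds is a bound of $w$.
\end{lemma}

\begin{proof}
Let $r=k+O(1)$ exceed the depths of the definitions and of the bounds. By Lemma~\ref{lem:def}, every $v\equiv_{r+O(1)}w$ factorises as $v_1\cdots v_m$ with $v_i\equiv_rw_i$. Apply (R1).
\end{proof}

\subsection{Smooth words have bounds}\label{sec:smooth}

A \emph{right limit} is a nonempty word with no last position, each of whose nonempty final segments contains a block. \emph{Left limits} are symmetric. A \emph{junction} is a factorisation $\alpha s\beta$ of a closed interval in which $s$ is thin, $\alpha$ is a block or a right limit, $\beta$ is a block or a left limit, and $s\neq\varepsilon$ if both are limits.

The three factors of a junction are definable. To see this, note that a cut next to a block is next to a position. If $\alpha$ is a limit and $x\in s$, then a position $y\le x$ belongs to $s$ exactly when $[y,x]$ is thin. The case of $\beta$ is symmetric.

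\begin{definition}\label{def:smooth}
A word is \emph{smooth} if it satisfies the following two conditions.
\begin{itemize}
\item[(S1)] Any two disjoint blocks $B,B'$ satisfy $\tau_B\Jeq\tau_{B'}$.
\item[(S2)] Let $\alpha s\beta$ be a junction, and let $J$ be the $\cJ$-class of the types $\tau_B$ of the blocks of $\alpha$ and of $\beta$, which is unique by (S1). Then $J$ is regular and $a\,\tau_s\,b\in J$, where
\[
a=\begin{cases}\tau_\alpha&\text{if $\alpha$ is a block,}\\ e_J^\omega&\text{otherwise,}\end{cases}
\qquad
b=\begin{cases}\tau_\beta&\text{if $\beta$ is a block,}\\ e_J^{\omega^*}&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{definition}

Smoothness is definable by Lemma~\ref{lem:def}. Thin words, single letters and factors of smooth words are smooth. A word is smooth as soon as all its closed intervals are. In a smooth left or right limit, all types $\tau_B$ lie in one $\cJ$-class, since any two blocks are disjoint from a third.

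Smoothness is a local condition. The next lemma turns it into a global one. For an idempotent $e\in T$ and a nonempty linear ordering $I$, let $e_I^-=e$ if $I$ has a least element, and $e_I^-=e^{\omega^*}$ otherwise. Likewise let $e_I^+=e$ if $I$ has a greatest element, and $e_I^+=e^\omega$ otherwise.

\begin{lemma}[Proof in Appendix~\ref{app:no}]\label{lem:normal}
Assign a type $t_\gamma\in T$ to each proper cut $\gamma=(I_1,I_2)$ of $I$. Assume that for each $\gamma$, either $e^+_{I_1}t_\gamma e^-_{I_2}=e$, or $\gamma$ is a gap and $t_\gamma=1$. Then the product, in the natural order, of one copy of $e$ for each element of $I$ and of all the $t_\gamma$ equals $e_I^-e_I^+$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Every smooth word has a bound. A smooth right limit has a bound whose type lies in $Te_J^\omega$, where $J$ is the class of the types of its blocks. The symmetric statement holds for left limits.
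\end{lemma}

\begin{proof}
Let $w$ be smooth. If it is thin, $P(d,k)$ applies, so assume that it is not.

\emph{Removing thin ends.}
We can write $w=su$ definably, where $s$ is thin and $u$ starts with a block or is a left limit. Indeed, let $s_0$ be the largest thin initial segment, and write $w=s_0u_0$. If some block starts inside $s_0$, cut just before it. Otherwise every nonempty initial segment of $u_0$ contains a block. Then the first position of $u_0$ is a block if it exists, and $u_0$ is a left limit if it does not.

If $u$ is a block followed by a thin word, the product rule concludes. Otherwise, apply the symmetric argument to what follows the first block, or to $u$ itself if $u$ is a left limit. We get a definable factorisation $w=szs'$ with $s,s'$ thin. Each end of $z$ is a block or a limit, and if both ends are blocks then they are disjoint. If $w$ is a right limit, then $s'=\varepsilon$ and $z$ is a right limit. By the product rule it suffices to treat $z$.

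Let $J$ be the class of the types of the end blocks of $z$, or of all its blocks if $z$ is a limit. Let $v\equiv_{k+O(1)}z$. Then $v$ is smooth, its ends are of the same nature as those of $z$, its end blocks can be chosen disjoint and of the same $k$-types, and it has the same class $J$. We find a type $\tau$, independent of $v$, with $\rho(v)\subseteq H(\tau)$. Then $(\tau,H(\tau))$ is a bound of $z$.

\emph{Decomposing $v$.}
Extend the end blocks of $v$ to a maximal family $I$ of pairwise disjoint blocks, ordered from left to right. If $v$ is a left limit, maximality shows that every position has a member of $I$ entirely to its left, so that $I$ has no least element. The same holds on the right. Thus $I$ has at least two members, and their types lie in $J$ by (S1).

For a proper cut $\gamma$ of $I$, let $s_\gamma$ be the factor of $v$ between its two sides. It is thin, by maximality. The word $v$ is the ordered product of the members of $I$ and the $s_\gamma$. By~\eqref{eq:subst}, $\rho(v)\subseteq H(\Pi)$, where $\Pi$ is the ordered product of the $\tau_B$ for $B\in I$ and the $\tau_{s_\gamma}$.

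Unless $\gamma$ is a gap and $s_\gamma$ is empty, $s_\gamma$ is the middle of a junction. Its left part is the last member of $I$ before $\gamma$ if there is one, and a right limit otherwise. Its right part is symmetric. In particular there is a junction, so $J$ is regular. Put $e=e_J$.

\emph{Computing $\Pi$.}
For each $b\in J$, fix a factorisation $b=b'eb''$, and use it for every $\tau_B$ in $\Pi$. Let $t_\gamma$ be $\tau_{s_\gamma}$, preceded by $\tau_B''$ if there is a last member $B$ before $\gamma$, and followed by $\tau_{\tilde B}'$ if there is a first member $\tilde B$ after $\gamma$.

When $\gamma=(I_1,I_2)$ gives a junction, $e^+_{I_1}t_\gamma e^-_{I_2}$ lies in $eTe$. By (S2) it is a factor of an element of $J$, so it lies in $J$. Since $T$ is aperiodic, it equals $e$. In the remaining case, $\gamma$ is a gap and $t_\gamma=1$. Lemma~\ref{lem:normal} now gives
\[
\Pi=x\,e_I^-e_I^+\,y.
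\]
Here $x=\tau_B'$ if the left end of $v$ is a block $B$, and $x=1$ otherwise; $y$ is symmetric. This type does not depend on $v$. It lies in $Te^\omega$ if $z$ is a right limit.
\end{proof}

\subsection{Words without deeper blocks are smooth}\label{sec:rough}

Fix a word $w$ that has no $(d+1,k+c_1)$-block. We show that $w$ is smooth. By Lemma~\ref{lem:smooth}, this proves Proposition~\ref{prop:step}.

Call a closed interval $z$ of $w$ \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] Every open interval of $z$ has a bound.
\item[(T2)] In every junction $\alpha s\beta$ of $z$, if $\alpha$ is a right limit, then $\alpha$ has a bound with type in $Tf^\omega$, for an idempotent $f$ such that $f\Jleq\tau_B$ for some block $B$ of $\alpha$. The symmetric condition holds for $\beta$.
\end{itemize}
We shall establish tameness in two situations, with bounds whose depth does not involve $c_1$. The definition refers to the larger of these two depths.

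\begin{lemma}\label{lem:tame}
Every tame closed interval $z$ of $w$ is smooth.
\end{lemma}

\begin{proof}
Consider a closed interval $z'$ of $z$, split into $O(1)$ definable factors that have bounds. Suppose that the first and last factors are disjoint blocks $B,B'$, taken with their fixed bounds. Let $(\tau,Z)$ be the product of all the bounds. By the product rule, $\val{z'}{k+c_1}\subseteq Z\subseteq Z^\sharp$. Hence $Z^\sharp\notin D_{d+1}$, by the assumption on $w$.

Now $Z^\sharp$ is closed and belongs to $Y_B\cP Y_{B'}\cP$. By Definition~\ref{def:strata}, the sets $Y_B$, $Y_{B'}$ and $Z^\sharp$ are $\cJ$-equivalent. So is $Z$, because $Z^\sharp\Jleq Z\Jleq Y_B$. Lemma~\ref{lem:lift} gives
\begin{equation}\label{eq:same}
\tau\Jeq\tau_B\Jeq\tau_{B'}.
\end{equation}
Applied to two disjoint blocks and the open interval between them, this proves (S1).

For (S2), let $\alpha s\beta$ be a junction, with class $J$. If $\alpha$ is a block, take $B=\alpha$ and put $a_0=\tau_\alpha$. If $\alpha$ is a right limit, choose a block $B$ in $\alpha$ and a position $x\in\alpha$ after $B$. The part of $\alpha$ starting at $B$ consists of $B$, an open interval, and $\alpha_{\ge x}$. Use (T1) for the open interval, and (T2) for $\alpha_{\ge x}$ in the junction $\alpha_{\ge x}s\beta$. Put $a_0=f^\omega$. Treat $\beta$ symmetrically, obtaining $B'$ and $b_0$.

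By~\eqref{eq:same}, the resulting type $\tau$ lies in $J$, and it has $a_0\tau_sb_0$ as a factor. Both $a_0$ and $b_0$ are $\cJ$-below $J$. Hence $a_0$, $\tau_sb_0$ and their product all lie in $J$, and $J$ is regular.

If $a_0=f^\omega$, then $f$ lies in $J$ too, since $f^\omega\Jleq f\Jleq\tau_B$. So $f=yy'$ and $e_J=y'y$ for some $y,y'$, which gives $f^\omega=ye_J^\omega$ and $e_J^\omega=y'f^\omega$. Replacing $f^\omega$ by $e_J^\omega$ therefore keeps the product in $J$. The same argument applies to $b_0$.
\end{proof}

For positions $x,y$ of any word, write $x\sim y$ if the closed interval with ends $x$ and $y$ is smooth. This relation is definable, and it is unchanged when we pass to a factor containing $x$ and $y$.

\begin{lemma}\label{lem:classes}
In $w$, the relation $\sim$ is an equivalence. Its classes are convex and smooth, and no two of them are consecutive.
\end{lemma}

\begin{proof}
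Let $z=z_1z_2$ be a closed interval of $w$, with $z_1,z_2$ smooth. Suppose that the cut between them is definable in every factor of $z$. Then each such factor is a definable product of at most two smooth words. If the factor is a right limit, so is the last nonempty one of these words, and symmetrically. By Lemma~\ref{lem:smooth} and the product rule, $z$ is tame. So $z$ is smooth.

Applying this to a cut just after a position shows that $\sim$ is transitive. The classes are convex and smooth by the remarks following Definition~\ref{def:smooth}. The cut between two consecutive classes would be definable from a position of either class, so the same argument would merge them.
\end{proof}

If there is at most one class, then $w$ is smooth. Suppose instead that there are several, so that they form a dense ordering. We derive a contradiction.

Let $r=k+O(1)$ be such that $r\ge k$ and all smooth words have $r$-bounds. A \emph{cell} is either a class, or the union of the classes that meet a given block $B$. A cell of the second sort is a product $s_1Bs_2$ with $s_1,s_2$ smooth. The \emph{kind} of a class is its $r$-type. The kind of a cell $s_1Bs_2$ is the triple of the $r$-types of $s_1$, $B$ and $s_2$. There are finitely many kinds.

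For each kind $\kappa$ we obtain a type $\tau_\kappa$ such that $\rho(C)\subseteq H(\tau_\kappa)$ for every cell $C$ of this kind, in any word. For a class, we take the type of an $r$-bound. For a cell $s_1Bs_2$, we multiply $\tau_B$ on both sides by the types of $r$-bounds of $s_1$ and $s_2$, so that $\tau_\kappa\Jleq\tau_B$.

By a \emph{range} we mean the set of all classes strictly between two distinct classes. Choose a range $U$ of $w$ for which the set $\Gamma$ of kinds of the cells inside $U$ is minimal. Every range inside $U$ then contains cells of all kinds in $\Gamma$. A closed interval that meets two classes is not smooth, so it contains a block. Hence $\Gamma$ includes the kind of a cell built on a block.

Call a word \emph{$\Gamma$-dense} if:
\begin{itemize}
\item its relation $\sim$ is an equivalence, whose classes form a nonempty dense ordering without endpoints;
\item all its classes have kinds in $\Gamma$;
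\item each of its ranges contains cells of all kinds in $\Gamma$.
\end{itemize}
This property is definable, by Lemma~\ref{lem:def}.

\begin{lemma}[Proof in Appendix~\ref{app:no}]\label{lem:dense}
Every $\Gamma$-dense word can be partitioned into cells with kinds in $\Gamma$, so that these cells form a dense ordering without endpoints in which every kind in $\Gamma$ is dense.
\end{lemma}

Let $\sigma$ be the shuffle of the types $\tau_\kappa$ for $\kappa\in\Gamma$. By Lemma~\ref{lem:dense}, (F3) and~\eqref{eq:subst}, every $\Gamma$-dense word $v$ satisfies $\rho(v)\subseteq H(\sigma)$. As $\Gamma$-density is definable, $(\sigma,H(\sigma))$ is a bound of every such word. Moreover, every such word contains a block $B$ with $\sigma\Jleq\tau_B$.

Now let $z$ be a closed interval of $w$ whose ends lie in distinct classes of $U$. Take a nonempty factor of $z$ and remove its first and last classes, when these exist. What remains is empty or $\Gamma$-dense. So the factor is a definable product of at most three nonempty words, each of them smooth or $\Gamma$-dense. The product rule gives it a bound.

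If the factor is a right limit, then the last of these words is either a smooth right limit or $\Gamma$-dense. In the first case, Lemma~\ref{lem:smooth} provides the idempotent required in (T2). In the second case we take $f=\sigma$, since $\sigma=\sigma^\omega$. Left limits are symmetric.

Thus $z$ is tame, and hence smooth by Lemma~\ref{lem:tame}. This contradicts the choice of its ends. Therefore $w$ is smooth, and Proposition~\ref{prop:step} is proved.\qed

\section{Related problems}\label{sec:related}

The \emph{covering problem}~\cite{PZ18,CGM} asks, given $L,K_1,\dots,K_m$, for \FO-definable languages $C_1,\dots,C_m$ such that $L\subseteq\bigcup_iC_i$ and $C_i\cap K_i=\varnothing$ for all $i$. Lemma~\ref{lem:rec} lets us pay for the sum of the sizes of the inputs, rather than their product.

\begin{proposition}
Let $L,K_1,\dots,K_m$ have recognisers of total size $N$. If the covering problem has a solution, then it has one of quantifier depth $O(N)$.
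\end{proposition}

\begin{proof}
Take a common recogniser of size $n=N+2$. If some $c_0n$-type met all of $L,K_1,\dots,K_m$, then so would some $q$-type for every $q$, as in Corollary~\ref{cor:no}. This excludes a solution of depth $q$. So we may let $C_i$ be the union of the $c_0n$-types disjoint from $K_i$.
\end{proof}

A subset of $M$ is \emph{\FO-pointlike} if, for every $q$, it is contained in some $H_q(\tau)$. Theorem~\ref{thm:key} says that it is enough to check this for $q=c_0n$. Note also that the algorithm of Section~\ref{sec:algo} uses ordinals only to decide whether a type meets a language. It therefore applies unchanged to all countable words, for which that test is effective by~\cite{CCP}.

Beyond ordinals, quantifying over cuts increases the expressive power of \FO~\cite{CS}. Let $\widehat w$ be obtained from $w$ by inserting a new letter $\Box$ at every cut, proper or not. A \emph{sentence with cuts} is an \FO-sentence evaluated on $\widehat w$. Since $\widehat w$ may be uncountable even when $w$ is countable, we need the full strength of Theorem~\ref{thm:all} here.

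\begin{proposition}[Proof in Appendix~\ref{app:related}]\label{prop:cuts}
If languages with recognisers of sizes $n_K$ and $n_L$ are separated by a sentence with cuts, then they are separated by such a sentence of depth $O(n_K+n_L)$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The worst-case quantifier depth of first-order separators is linear in the size of the recognising monoids, over countable ordinals and over all linear orderings. The source of the linear bound is Proposition~\ref{prop:strata}, which concerns only submonoids of power monoids and may apply to other logics.

Our results concern depth alone. We have not bounded the length of separators, and we have not tried to optimise the constant $c$ or the running time. The lower bound uses words of length $\omega^m$, and we do not know whether linear depth is also necessary over finite words. Finally, it would be interesting to find the optimal depth when the languages are given by nondeterministic automata over ordinals.

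\appendix

\section{Proofs for the preliminaries}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:rec}}

Let $h$ be the recognising morphism, and adjoin a new identity $1$ to the monoid. Put $\rho(\varepsilon)=\{1\}$, $\rho(w)=\{h(w)\}$ for nonempty countable ordinal words, and $\rho(w)=\varnothing$ for all other words. Then (R1) holds, because $uv$ is a countable ordinal word exactly when $u$ and $v$ are.

For (R2), let $x_i$ be the unique element of $\rho(v_i)$. Each $w_i$ is then a countable ordinal word, which is empty exactly when $v_i$ is. The nonempty factors are indexed by a countable ordinal, so associativity applies. Finite words and countable words are handled in the same way.

Now let $\rho_j$ be recognisers with monoids $M_j$. Let $M$ be the disjoint union of the $M_j$, with a new identity $1$ and a new zero $0$. Products of elements from different $M_j$ are $0$. Put $\rho(\varepsilon)=\{1\}$, and $\rho(w)=\{0\}\cup\bigcup_j\rho_j(w)$ for $w\neq\varepsilon$. Property (R1) is immediate.

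For (R2), take $x_i=1$ when $v_i$ is empty. For the other indices, take $x_i=0$ if $x=0$, and take the elements given by (R2) for $\rho_j$ if $x\in M_j$. Again $w_i$ is empty exactly when $v_i$ is, and (R2) follows. In both constructions, $1$ is accepting if and only if $\varepsilon$ belongs to the language.\qed

\subsection{Proof of Lemma~\ref{lem:def}}

The $r$-type of an interval whose ends are variables is expressible at depth $r$, by relativisation. It remains to describe the two tails of the factor.

Let $u$ be a nonempty word with no last position. For a position $x$ and $e\in T_r$, consider the condition
\[
\Theta_e(x):\qquad\forall y\ \exists z\,\exists z'\ \big(x,y<z<z'\ \wedge\ \tp_r[x,z[\;=\tp_r[x,z'[\;=\tp_r[z,z'[\;=e\big).
\]
We claim that $\Theta_e(x)$ holds for some $e$ and $x$, and that it implies $\tp_r(u_{\ge x})=e^\omega$. By passing to a countable elementary substructure, containing $x$ for the second claim, we may assume that $u$ is countable.

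Ramsey's theorem gives a cofinal sequence of positions, any two of which delimit a half-open interval of the same type $e$. Its first term satisfies $\Theta_e$.

Conversely, if $\Theta_e(x)$ holds, choose a cofinal sequence of witnesses $z_0<z_0'<z_1<z_1'<\cdots$. Then
\[
\tp_r[z_i,z_{i+1}[\;=\;e\cdot\tp_r[z_i',z_{i+1}[\;=\;\tp_r[x,z_{i+1}[\;=\;e.
\]
Since also $\tp_r[x,z_0[\;=e$, we get $\tp_r(u_{\ge x})=e^\omega$.

Note that in the first claim $x$ can be taken beyond any given position. A symmetric condition describes words with no first position. So a nonempty factor has type $\theta$ if and only if it splits into an interval between two positions and at most two tails of this form, with types whose product is $\theta$. This statement has $O(1)$ nested quantifiers, which we relativise to $\gamma$, applied to formulae of depth $r$. Convexity and emptiness also require only $O(1)$ quantifiers in front of $\gamma$.\qed

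\section{Proofs for the answer `no'}\label{app:no}

\subsection{Proof of Lemma~\ref{lem:normal}}

We use induction on $q$, the case $q=0$ being trivial. Work in $T_{q+1}$, and let a bar denote projection to $T_q$. The hypotheses are preserved by this projection, and by restriction to nonempty initial and final segments of $I$.

Choose a word $E$ of type $e$. Represent each copy of $e$ by $EEE$, and each $t_\gamma$ by a word of that type, which is empty if $t_\gamma=1$. Let $W$ be the product of these pieces. By (F1), it suffices to show that $W$ has the same triples as the type $e_I^-e_I^+$. We use $e_I^-e=e_I^-$ and $ee_I^+=e_I^+$ throughout.

\emph{Every triple of $W$ is a triple of $e_I^-e_I^+$.}
Consider a position in the piece for $\gamma=(I_1,I_2)$. By induction, the parts of $W$ on either side of this piece have the same $q$-types as $e_I^-e^+_{I_1}$ and $e^-_{I_2}e_I^+$. So the triple of the position is a triple of
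\[
e_I^-\,(e^+_{I_1}t_\gamma e^-_{I_2})\,e_I^+=e_I^-e_I^+.
\]

Next consider the piece for $i\in I$. If $i$ is least, put $p=1$. Otherwise put $p=e_I^-e^+_{I_1}t_\gamma$, where $\gamma=(I_1,I_2)$ is the cut just before $i$. In both cases $pe=e_I^-$, and the part of $W$ before the piece has $q$-type $\bar p$. Symmetrically, the part after the piece has $q$-type $\bar p'$, for some $p'$ with $ep'=e_I^+$. So the triples of this piece are triples of $pep'=e_I^-e_I^+$.

\emph{Every triple of $e_I^-e_I^+$ is a triple of $W$.}
Represent $e_I^-e_I^+$ by $E$ or $E^{\omega^*}$, followed by $E$ or $E^\omega$. Each triple of this word comes from a triple $(x,a,y)$ of $E$, in one of three ways.
\begin{itemize}
\item It is $(\bar e_I^-x,\ a,\ y\bar e_I^+)$. This triple is realised in the middle copy of $E$ in the piece for any $i\in I$.
\item It is $(x,\ a,\ y\bar e_I^+)$, and $I$ has a least element. This triple is realised in the first copy of $E$ in $W$.
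\item It is $(\bar e_I^-x,\ a,\ y)$, and $I$ has a greatest element. This triple is realised in the last copy of $E$ in $W$.\qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:dense}}

Consider families of pairwise disjoint cells, each with a specified kind in $\Gamma$, in which members of all kinds occur between any two members. By Zorn's lemma there is a maximal such family $\cF$.

Every range meets a member of $\cF$. Indeed, suppose that some range meets none. A cell inside a range leaves a smaller range on each side. So in $\omega$ steps we can build inside the range a nonempty family with members of all kinds between any two members, and on both sides of each member. Adding it to $\cF$ contradicts maximality.

Complete $\cF$ to a partition by adding each uncovered class as a cell. Between two parts $P<P'$ there is a range, and hence a member $C$ of $\cF$. Between $P$ and $C$ there is likewise a member $C'$ of $\cF$. All kinds occur between $C'$ and $C$. Finally, every part has a first and a last class, so there is no first or last part.\qed

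\section{Proof for the related problems}\label{app:related}

\subsection{Proof of Proposition~\ref{prop:cuts}}

Call a word over $\Sigma\cup\{\Box\}$ \emph{good} if:
\begin{itemize}
\item it has no gap;
\item between any two occurrences of $\Box$ there is a letter of $\Sigma$;
\item each letter of $\Sigma$ is immediately followed by $\Box$ unless it is last, and immediately preceded by $\Box$ unless it is first.
\end{itemize}
Factors of good words are good. The words $\widehat w$ are exactly the good words that start and end with $\Box$.

Give each word one of twelve \emph{shapes}. Three shapes are `not good', $\varepsilon$ and $\Box$. The other nine are for good words containing a letter of $\Sigma$. They record, for each end, whether it is a letter of $\Sigma$, is $\Box$, or has no extremal position. In a product of good words, the three conditions can fail only across the ends of factors. Hence the shape of a product depends only on the index ordering and on the shapes of the factors. In particular the shapes form a monoid.

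Let $\rho$ be a recogniser of size $n$ for $K$, and let $z^\circ$ be the word $z$ with all occurrences of $\Box$ erased. Erasure commutes with products. So $z\mapsto\{\text{shape of }z\}\times\rho(z^\circ)$ is a recogniser of size $12n$, and it recognises $\{\widehat w\mid w\in K\}$. The same applies to $L$, and Theorem~\ref{thm:all} concludes.\qed

\end{document}
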